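\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\title[Automatic continuity by descent]{Automatic continuity of virtually poly-free groups by infinite descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem*{A}{Theorem \ref{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\HEG}{\operatorname{HEG}}

\begin{document}

\begin{abstract}
Corson and Kazachkov showed that torsion-free virtually poly-free groups are n-, cm- and lcH-slender. We give a short proof from the definitions, valid for groups of any cardinality. A poly-free group carries a length with values in a well-ordered set, and a discontinuous homomorphism would yield an infinite sequence of elements of strictly decreasing length.
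\end{abstract}

\maketitle

\section{Introduction}

Our purpose in this note is to give an elementary proof of a theorem of Corson and Kazachkov on automatic continuity. The proof rests on one limit construction in the domain of a homomorphism and one inequality in its codomain.

A group $G$ is \emph{cm-slender} if $\ker(\phi)$ is open whenever $H$ is a completely metrizable group and $\phi: H\rightarrow G$ is an abstract homomorphism. Taking $H$ to be locally compact Hausdorff instead, one obtains the \emph{lcH-slender} groups. The corresponding notion for the Hawaiian earring group is that of an \emph{n-slender} group (see Definition \ref{nslender}). A group $N$ is \emph{poly-free} if it has a series
$$
1=N_0\trianglelefteq N_1\trianglelefteq\cdots\trianglelefteq N_r=N
$$
in which each factor $N_i/N_{i-1}$ is free, of finite or infinite rank. The result in question is \cite[Theorem A]{CK}:

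\begin{bigtheorem}\label{main}
Let $G$ be a torsion-free group having a poly-free subgroup of finite index. Then $G$ is n-, cm- and lcH-slender. This applies to the spherical Artin groups of types $A_n$, $B_n$, $D_n$, $I_2(p)$ and $F_4$.
\end{bigtheorem}

The slenderness of free groups goes back to Higman \cite{H}, Dudley \cite{Du} and Eda \cite{E}. All three notions are preserved by extensions \cite[Lemma 3.2]{ConCor}, so poly-free groups are slender as well. Nontrivial finite groups are not, and the difficulty in Theorem \ref{main} therefore lies in passing from the subgroup to $G$.

The proof in \cite{CK} starts from theorems of \cite{CaCon, ConCor} by which the images of small neighborhoods of the identity stabilize when $|G|<2^{\aleph_0}$. It introduces two conditions, (*) and (**), on the insolubility of systems of equations. These are verified for groups with a Dudley norm, and are then carried through extensions and through torsion-free finite extensions. Both conditions include the bound $|G|<2^{\aleph_0}$. Two later results overlap with Theorem \ref{main}. Corson and Varghese \cite{CV} classified the lcH-slender groups, using the structure theory of locally compact groups. Conner, Corson and Kent \cite[Theorem 1]{CCK} proved, again by way of stabilization, that torsion-free residually finite groups of cardinality $<2^{\aleph_0}$ are slender in all three senses. This covers the Artin groups above, but poly-free groups need not be residually finite \cite{Ba}.

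Our argument uses no stabilization theorem, no closure property and no previously known case of slenderness, and it places no bound on $|G|$. We measure an element of a poly-free group by the first term of the series which contains it, and then by its word length in the corresponding free factor. The resulting length $L$ takes values in a well-ordered set, and for $g\neq 1$ and $k$ large we have
$$
L(gy^k)>L(y)\quad\text{for all } y.
$$
A solution of a suitable system $y_m=g_my_{m+1}^{k_m}$ would thus give an infinite descent. On the other hand, a discontinuous homomorphism produces such a solution.

Systems of this form, and the use of word length against them, come from \cite{H} and \cite{Du}. Choosing each exponent after its coefficient is also part of that method; see \cite[Section 2]{ConCor}. Real-valued lengths which grow strictly under a fixed power are used in \cite{Cor}. The device of making the exponents divisible, so as to force a solution into a subgroup of finite index, is taken from \cite[Lemma 3.9]{CK}. What we add is the descent in Lemma \ref{growth}, which deals with the whole series at once. We also use the standard compactness argument for inverse limits to solve the entire system in the locally compact case. In \cite{CK} only finite subsystems are solved in that case, which is why two conditions are needed there.

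For completeness we include a direct proof of the companion result \cite[Theorem B]{CK}. It plays no part in the proof of Theorem \ref{main}.

\begin{bigtheorem}\label{residual}
Residual slenderness is equivalent to slenderness in each of the following cases:
\begin{enumerate}
\item n-slenderness, for groups of cardinality $<2^{\aleph_0}$;
\item cm-slenderness, for groups of cardinality $<2^{\aleph_0}$;
\item lcH-slenderness, for all groups.
\end{enumerate}
\end{bigtheorem}

Section \ref{Background} fixes notation. Theorems \ref{main} and \ref{residual} are proved in Sections \ref{TheoremA} and \ref{TheoremB} respectively.

\section{Some background}\label{Background}

We use the description of the Hawaiian earring group by infinite words, as in \cite{E}. Write $\omega=\{0,1,2,\ldots\}$. A \emph{word} is a totally ordered set labeled by letters from $\{a_n^{\pm1}\}_{n\in\omega}$ in such a way that each letter is used finitely often. We write $W\equiv W'$ if there is a label-preserving order isomorphism between $W$ and $W'$. Deleting from $W$ all letters of index $\geq m$ leaves a finite word $p_m(W)$. Two words are \emph{equivalent} if, for every $m$, their images under $p_m$ are equal in the free group on $a_0,\ldots,a_{m-1}$. Under concatenation the equivalence classes $[W]$ form the \emph{Hawaiian earring group} $\HEG$. The words whose letters all have index $\geq m$ represent a subgroup $\HEG^m$.

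\begin{definition}\label{nslender}
A group $G$ is \emph{n-slender} if the kernel of each homomorphism $\phi:\HEG\rightarrow G$ contains some $\HEG^m$.
\end{definition}

\noindent Since $\HEG$ is generated by $a_0,\ldots,a_{m-1}$ and $\HEG^m$, this containment is the same as the equality $\phi=\phi\circ p_m$.

It is convenient to call a subset of $\HEG$ a \emph{neighborhood of $1$} if it contains some $\HEG^m$. This is only a manner of speaking, and no topology on $\HEG$ will be used. Each of the three kinds of slenderness now says that the kernel of every homomorphism from a domain of the given kind is a neighborhood of $1$.

\section{Theorem \ref{main}}\label{TheoremA}

We begin by solving equations in the domain (compare \cite[Theorem 3.2]{CK}).

\begin{lemma}\label{solve}
Let $H$ be $\HEG$, a completely metrizable group, or a locally compact Hausdorff group. Let $S\subseteq H$ meet every neighborhood of $1$, and let $k:S\rightarrow\omega\setminus\{0\}$ be any function. Then there exist $h_m\in S$ and $y_m\in H$ such that, with $k_m=k(h_m)$,
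$$
y_m=h_my_{m+1}^{k_m}\quad\text{for all } m\in\omega.
$$
\end{lemma}

\begin{proof}
Suppose first that $H=\HEG$. Pick $h_m=[W_m]\in S$, where the letters of $W_m$ have index $\geq m$. Starting from a single symbol $Y_m$, perform the substitutions
$$
Y_n\longmapsto W_nY_{n+1}^{k_n}\qquad(n=m,m+1,\ldots)
$$
in turn. Letters, once written, are never erased or reordered, so together they form a labeled totally ordered set $U_m$. It consists of finitely many copies of each $W_n$ with $n\geq m$, and any given letter occurs in only finitely many of the $W_n$. Hence $U_m$ is a word. Each symbol $Y_{m+1}$ written at the first step develops into a copy of $U_{m+1}$, so $U_m\equiv W_mU_{m+1}^{k_m}$. Take $y_m=[U_m]$.

In the other two cases we choose the $h_m$ inductively. Given $h_0,\ldots,h_{n-1}$, define $z_n\in H^\omega$ by
$$
z_n(m)=1\quad(m\geq n),\qquad z_n(m)=h_m\,z_n(m+1)^{k_m}\quad(m<n).
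$$
One gets $z_{n+1}$ from $z_n$ by replacing the $1$ in coordinate $n$ with $h_n$ and recomputing the earlier coordinates. This does not involve $k_n$. Thus $z_{n+1}$ is a continuous function of $h_n\in H$, whose value at $h_n=1$ is $z_n$. We may therefore choose $h_n\in S$ so that $z_{n+1}$ lies in any prescribed neighborhood of $z_n$ in the product topology.

If $H$ is completely metrizable then so is $H^\omega$. Fix a complete compatible metric on $H^\omega$ and take $z_{n+1}$ within $2^{-n}$ of $z_n$. Then $\{z_n\}_{n\in\omega}$ converges.

If $H$ is locally compact Hausdorff, fix an open neighborhood $V$ of $1$ with compact closure and keep every $z_n$ in $V^\omega$. This is possible because $z_0\in V^\omega$ and only the coordinates $0,\ldots,n$ change at step $n$. Then $\{z_n\}_{n\in\omega}$ lies in $\overline{V}^{\,\omega}$, which is compact by Tychonoff's theorem.

In both cases $\{z_n\}_{n\in\omega}$ has a cluster point $(y_0,y_1,\ldots)$. The $m$-th equation defines a closed subset of $H^\omega$ which contains $z_n$ for all $n>m$, so the cluster point satisfies it.
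\end{proof}

We turn to the codomain. A nontrivial element $w$ of a free group has a reduced form $uvu^{-1}$ with $v$ nonempty and cyclically reduced. Its powers therefore have word length
\begin{equation}\label{power}
|w^k|=2|u|+k|v|\geq |w|+k-1\qquad(k\geq1).
\end{equation}

Let $N$ be poly-free, with series $1=N_0\trianglelefteq\cdots\trianglelefteq N_r=N$, and fix a basis of each factor. For $i\geq 1$ and $g\in N_i$ let $|g|_i$ be the word length of the image of $g$ in $N_i/N_{i-1}$. Define
$$
L(1)=(0,0),\qquad L(g)=(i,|g|_i)\quad\text{for } g\in N_i\setminus N_{i-1}.
$$
We compare these pairs in the lexicographic order, which is a well-ordering of $\omega\times\omega$. Write $\ell(g)$ for the second coordinate of $L(g)$.

\begin{lemma}\label{growth}
If $g\in N\setminus\{1\}$ and $k\geq\ell(g)+2$ then $L(gy^k)>L(y)$ for all $y\in N$.
\end{lemma}

\begin{proof}
Let $i\geq1$ be least such that $N_i$ contains both $g$ and $y$. If $y\in N_{i-1}$ then $g\notin N_{i-1}$, so $gy^k\notin N_{i-1}$ and $L(gy^k)$ has the larger first coordinate.

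Suppose that $y\notin N_{i-1}$. Since $|g|_i$ is either $\ell(g)$ or $0$, inequality (\ref{power}) gives
$$
|gy^k|_i\geq|y^k|_i-|g|_i\geq|y|_i+k-1-\ell(g)>|y|_i>0.
$$
Thus $L(gy^k)$ and $L(y)$ both have first coordinate $i$, and $L(gy^k)$ has the larger second coordinate.
\end{proof}

Combining the two lemmas we obtain

\begin{A}
Let $G$ be a torsion-free group having a poly-free subgroup of finite index. Then $G$ is n-, cm- and lcH-slender. This applies to the spherical Artin groups of types $A_n$, $B_n$, $D_n$, $I_2(p)$ and $F_4$.
\end{A}

\begin{proof}
Let $N\leq G$ be poly-free of finite index and put $d=[G:N]!$, so that $g^d\in N$ for all $g\in G$. Let $H$ be as in Lemma \ref{solve}, and suppose that $\phi:H\rightarrow G$ is a homomorphism whose kernel is not a neighborhood of $1$.

The set $S=\phi^{-1}(N\setminus\{1\})$ meets every neighborhood $U$ of $1$. Indeed, $\{h\in H\mid h^d\in U\}$ is again a neighborhood of $1$, so it contains some $h\notin\ker(\phi)$. As $G$ is torsion-free, $h^d\in S\cap U$.

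Apply Lemma \ref{solve} with $k(h)=d\cdot(\ell(\phi(h))+2)$. The elements $g_m=\phi(h_m)\in N\setminus\{1\}$ and $b_m=\phi(y_m)$ satisfy
$$
b_m=g_mb_{m+1}^{k_m}\quad\text{for all } m\in\omega.
$$
Every $b_m$ lies in $N$ because $d$ divides $k_m$. Since $k_m\geq\ell(g_m)+2$, Lemma \ref{growth} gives
$$
L(b_0)>L(b_1)>L(b_2)>\cdots,
$$
which is impossible in a well-ordered set.

The listed Artin groups satisfy the hypothesis by two classical results. Their pure subgroups, which have finite index, are poly-free by Brieskorn \cite{Br} (see also \cite{Be}). By Deligne \cite{De} a spherical Artin group is the fundamental group of a finite-dimensional aspherical manifold, and so it is torsion-free.
\end{proof}

\begin{remark}
The same proof gives somewhat more. Finite index was used only to find $d\geq 1$ with $g^d\in N$ for all $g\in G$. Free abelian factors may be allowed alongside free ones, since their word length satisfies $|w^k|=k|w|\geq|w|+k-1$ for $w\neq1$. The series may also be an ascending one of any ordinal length, with unions taken at limit stages. The first coordinate of $L$ is then an ordinal, and the index $i$ in the proof of Lemma \ref{growth} is always a successor.
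\end{remark}

\section{Theorem \ref{residual}}\label{TheoremB}

A group $G$ is \emph{residually slender}, in one of our three senses, if each nontrivial element survives under some homomorphism from $G$ to a group which is slender in that sense. For parts (1) and (2) we apply directly the counting argument which underlies the stabilization theorems of \cite{CaCon} and \cite[Proposition 3.5]{ConCor}. For part (3) we follow \cite{CK}, but replace the structure theorem used there with van Dantzig's theorem \cite{vD}: a totally disconnected locally compact Hausdorff group has a compact open subgroup.

\begin{proof}[Proof of Theorem \ref{residual}]
A slender group is trivially residually slender. Conversely, let $G$ be residually slender and let $\phi:H\rightarrow G$ be a homomorphism with domain of the corresponding kind. Composing $\phi$ with homomorphisms from $G$ to slender groups shows that $\ker(\phi)$ is an intersection of normal subgroups, each of which is a neighborhood of $1$.

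For (1) and (2), suppose that $\ker(\phi)$ is not a neighborhood of $1$. We choose elements $h_n\notin\ker(\phi)$ inductively, and after each $h_n$ we choose one of the above subgroups $K_n$ with $h_n\notin K_n$. We arrange that for each $\epsilon\in\{0,1\}^\omega$ there is an $x_\epsilon\in H$ with
\begin{equation}\label{cosets}
x_\epsilon\in h_0^{\epsilon_0}\cdots h_n^{\epsilon_n}K_n\quad\text{for all } n\in\omega.
\end{equation}

If $H=\HEG$, take $h_n=[W_n]$ with the letters of $W_n$ of index $\geq m_n$, where $m_0=0$ and $m_{n+1}>m_n$ is such that $\HEG^{m_{n+1}}\leq K_n$. Then $x_\epsilon=[W_0^{\epsilon_0}W_1^{\epsilon_1}\cdots]$ satisfies (\ref{cosets}).

If $H$ has a complete compatible metric, take $h_n\in\bigcap_{j<n}K_j$ so near to $1$ that $qh_n$ is within $2^{-n}$ of $q$ for each of the finitely many products $q=h_0^{\epsilon_0}\cdots h_{n-1}^{\epsilon_{n-1}}$. Then $x_\epsilon=\lim_n h_0^{\epsilon_0}\cdots h_n^{\epsilon_n}$ exists. It satisfies (\ref{cosets}) because the cosets of the open subgroup $K_n$ are closed.

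If $\epsilon$ and $\epsilon'$ first differ at $n$ then $x_\epsilon$ and $x_{\epsilon'}$ lie in different cosets of $K_n\geq\ker(\phi)$. The elements $\phi(x_\epsilon)$ are therefore distinct, so $|G|\geq2^{\aleph_0}$. This proves (1) and (2).

For (3), note first that lcH-slender groups are torsion-free. Indeed, for $p$ prime there is a nonzero linear functional on the compact group $(\mathbb{Z}/p\mathbb{Z})^\omega$ which vanishes on the dense subspace of finitely supported sequences, and its kernel is not open.

Since $\ker(\phi)$ is an intersection of open normal subgroups, $H/\ker(\phi)$ is a totally disconnected locally compact Hausdorff group. Let $C$ be a compact open subgroup of it. A homomorphism from $C$ to an lcH-slender group has open kernel, so its image is finite and hence trivial. But $C$ embeds in the residually lcH-slender group $G$. Thus $C$ is trivial and $\ker(\phi)$ is open.
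\end{proof}

\end{document}
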